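# A short proof that compact topological 4-manifolds have finite certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman and Zuddas proved that every compact topological 4-manifold is provably specified, up to homeomorphism, by finitely many bits. We give a simpler proof. Our certificate is a triangulated compact 4-manifold containing a ball with twelve-stage Casson towers attached. The manifold it specifies is obtained by replacing one simply connected piece by a contractible one. Validity of a certificate is decidable, and neither boundary nor nonorientability needs separate treatment.

## 1. Introduction

Manifolds are topological unless stated otherwise. They may have boundary and need not be orientable. We prove the theorem of Freedman and Zuddas [FZ] in the following precise form.

**Theorem.** *There is an explicit class of finite objects, called certificates, and a rule $C\mapsto M(C)$, with the following properties.*

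**(a)** *An algorithm decides whether a given string of bits is a certificate.*

**(b)** *For every certificate $C$ the rule can be carried out. It yields a compact 4-manifold $M(C)$ whose homeomorphism type depends only on $C$.*

**(c)** *Every compact 4-manifold is homeomorphic to $M(C)$ for some certificate $C$.*

Thus a certificate proves both the existence and the uniqueness of the manifold it describes. As in [FZ], the rule involves Freedman's topological handles. It is the certificate and its verification that are finite.

### Previous results

Cheeger and Kister [CK] showed that there are only countably many compact manifolds, but this does not give an effective list of them. Closed simply connected 4-manifolds can be presented by framed links, by Freedman's classification [F]; see Bastl et al. [B+].

For general compact 4-manifolds, the only proof I know is that of [FZ]. The 2026 account of Friedl, Hirsch and Kegel [FHK] likewise points to [FZ] and [B+] for such presentations. The proof in [FZ] runs as follows.

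1. Correct the Kirby–Siebenmann invariant, smooth the punctured manifold, double it, and make the double simply connected.
2. Identify the double with a standard model, using the classifications of indefinite forms and of simply connected 4-manifolds.
3. Join the two by a smooth proper $h$-cobordism, using five-dimensional smoothing theory and Rochlin invariants of ends.
4. Simplify its possibly infinite handle decomposition and place Casson towers in the middle level.
5. Perform topological Whitney moves and transport a 3-sphere along flow lines.
6. Reduce the nonorientable case to the orientable one by topological transversality.

### What is new

The certificate and the proof are new, as is the explicit decidability statement (a). We turn the given manifold into a compact smooth one by replacing a ball with a simply connected piece. A van Kampen argument (Lemma 1) shows that we need not remember where this piece is: any piece of the same rank inside it serves equally well to undo the replacement. This already gives a finite description, in Section 3.

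Casson towers then make the description checkable. Six stages guarantee that a suitable piece exists, and six more guarantee that the choice does not matter (Lemma 3).

The argument uses no 5-manifold, Kirby–Siebenmann or Rochlin invariant, classification of forms or of closed manifolds, Whitney move, or topological transversality. It does rest on foundational theorems of Casson, Freedman and Quinn, on which [FZ] also rests. No statement from [FZ] is used.

Several ideas are borrowed. Using finite towers as witnesses for topological handles comes from [FZ]. Representing homology classes by towers attached to a ball is due to Casson [C], and working with nested towers is due to Freedman [F]. Proposition 2 is a form of the known stable smoothing theorem [FQ, §8.6], of which we include a direct proof.

## 2. Quoted results

We recall the standard facts about Casson towers; see [C], [F, §2] and [GS, §6.1].

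A *kinky handle* is a 2-handle $D^2\times D^2$ with finitely many self-plumbings. It has an immersed core disc and a framed attaching circle. Its boundary also contains standard framed circles, one for each self-plumbing, which we call *tips*. Attaching 2-handles along the tips turns it into an ordinary 2-handle with the same framed attaching circle.

A *1-stage tower* is a kinky handle. An *$(h+1)$-stage tower* is obtained from an $h$-stage tower by attaching a kinky handle along every tip, and its tips are those of the new kinky handles. A tower is determined by a finite signed tree, from which one reads off its Kirby diagram. Applying the property of tips one stage at a time, from the top, gives:

**(T)** Attaching 2-handles along all tips of a tower yields an ordinary 2-handle with the same framed attaching circle.

We use four theorems.

**(Q)** (Quinn [Q]; [FQ, §8.2].) If $M$ is a compact connected 4-manifold and $p\in\operatorname{int}M$, then $M-p$ has a smooth structure.

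**(F1)** (Freedman [F, Theorem 1.4′]; for uniqueness see also [Bo] and [B+, §3].) Every integral homology 3-sphere bounds a compact contractible 4-manifold. Every homeomorphism between the boundaries of two compact contractible 4-manifolds extends to a homeomorphism of the manifolds.

**(F2)** (Freedman [F, Theorem 1.1 and the reimbedding theorems of §§4–5]; see also [CP, Theorem A].) Every 6-stage tower contains a topological 2-handle with the same framed attaching circle. That is, it contains an embedded $D^2\times D^2$ meeting the attaching region exactly in $S^1\times D^2$, a tubular neighbourhood of the attaching circle with its given framing.

**(C)** (Casson [C, Lecture I]; [F, Theorem 3.1].) Let $U$ be a smooth, oriented, simply connected 4-manifold, not necessarily compact. Let $d_1,\dots,d_n\colon(D^2,S^1)\to(U,\partial U)$ be maps whose boundaries form a smooth link. Suppose that $d_i\cdot d_j=0$ for $i\ne j$, and that there are classes $x_i\in H_2(U;\mathbb Z)$ with $x_i\cdot d_j=\delta_{ij}$ and $x_i\cdot x_i$ even. Then for every $h$ there are $n$ disjoint smoothly embedded $h$-stage towers in $U$, meeting $\partial U$ exactly in their attaching regions, whose first-stage cores are homotopic rel boundary to the $d_i$.

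We also use the following classical facts.

- Boundaries of manifolds have collars.
- Every closed spin 3-manifold is the spin boundary of a compact smooth spin 4-manifold [K, Chapter VII].
- A compact smooth manifold has a smooth triangulation, unique up to PL homeomorphism. It can be chosen so that a given compact smooth codimension-zero submanifold of the interior is a subcomplex [M].
- Two finite simplicial complexes are PL homeomorphic if and only if they are related by finitely many *stellar moves*: stellar subdivisions, their inverses, and relabellings (Alexander–Newman; see [L]). Subdividing at barycentres, a sequence of moves determines a specific PL homeomorphism.

## 3. Replacing a simply connected piece

A **block** is a compact simply connected 4-manifold $X$ whose boundary is an integral homology 3-sphere. By duality, its reduced homology is free and concentrated in degree 2. Its **rank** is
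$$b_2(X)=\chi(X)-1.$$
A block of rank 0 is contractible, by the Hurewicz and Whitehead theorems.

A block $X$ in a 4-manifold $N$ is **flat** if $X\subset\operatorname{int}N$ and $\partial X$ is bicollared. In that case put
$$N[X]=(N-\operatorname{int}X)\cup_{\partial X}\Delta ,$$
where $\Delta$ is a compact contractible 4-manifold with boundary $\partial X$. By (F1), the manifold $N[X]$ exists and is well defined up to homeomorphism.

Any block $X$ embedded in $N$ can be **shrunk** to a flat one. Indeed, $\operatorname{int}X$ is an open subset of $\operatorname{int}N$ by invariance of domain. Deleting a thin open collar of $\partial X$ therefore leaves a flat copy of $X$ inside $\operatorname{int}X$. The interior of this copy can be made to contain any given compact subset of $\operatorname{int}X$.

**Lemma 1.** *Let $X$ and $Y$ be flat blocks of the same rank in $N$, with $X\subset\operatorname{int}Y$. Then $N[X]\cong N[Y]$.*

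*Proof.* We have $N[X]=(N-\operatorname{int}Y)\cup Y[X]$, so it suffices to show that $Y[X]$ is contractible. Both $X$ and $\Delta$ are simply connected, so van Kampen's theorem gives
$$\pi_1(Y[X])\cong\pi_1(Y-\operatorname{int}X)\big/\langle\!\langle\pi_1(\partial X)\rangle\!\rangle\cong\pi_1(Y)=1 .$$
Since its boundary is $\partial Y$, the manifold $Y[X]$ is a block. Its Euler characteristic is $\chi(Y)-\chi(X)+1=1$, so its rank is 0. ∎

**Proposition 2.** *Every compact connected 4-manifold $M$ is homeomorphic to $N[Y]$, where $N$ is a compact smooth 4-manifold and $Y\subset N$ is a flat block with even intersection form.*

*Proof.* Let $B$ be a closed round ball in a chart of $\operatorname{int}M$, with centre $p$. Smooth $M-p$ by (Q). Choose a proper smooth function $f\colon M-p\to[0,\infty)$ and a regular value $c$ larger than the maximum of $f$ on $M-\operatorname{int}B$. Then $W=f^{-1}[0,c]$ is a compact smooth manifold with boundary $\partial M\sqcup S$, where
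$$S=f^{-1}(c)\subset\operatorname{int}B-p .$$

The smooth manifold $\operatorname{int}B-p$ is homotopy equivalent to $S^3$, so it is orientable and spin. Give $S$ the induced spin structure, and choose a compact smooth spin 4-manifold $V$ with spin boundary $-S$. Set
$$N=W\cup_S V,\qquad Y=(B\cap W)\cup_S V .$$
Then $N$ is compact and smooth. The compact submanifold $Y$ has spin interior and bicollared boundary $\partial B$, and
$$N-\operatorname{int}Y=M-\operatorname{int}B. \tag{1}$$

Discard any closed components of $Y$ from both $Y$ and $N$. Now $Y$ is connected. Represent a finite generating set of $\pi_1(Y)$ by disjoint smooth circles in $\operatorname{int}Y$. Do surgery on each circle, using the framing for which the spin structure extends.

These changes keep $N$ smooth and preserve (1). They make $Y$ simply connected, hence a flat block. Its form is even because its interior is spin. By (1), replacing $Y$ with the ball $B$ gives back $M$. ∎

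**A first finite description.** Shrink $Y$ to $Y_0$. Triangulate $N$ so finely that the union $A$ of the closed simplices meeting $Y_0$ lies in $\operatorname{int}Y$. Let $n$ be the rank of $Y$. Then $A$ contains a flat block of rank $n$, namely $Y_0$. By Lemma 1, every such block $X\subset A$ satisfies $N[X]\cong M$. So the finite data $(N,A,n)$ specify $M$.

It remains to choose the subcomplex so that the existence of $X$, and the independence of the choice of $X$, can be verified from the data alone.

## 4. Certificates

A **pattern** $P$ consists of a diagram of a framed link $L\subset S^3$ with $n\ge0$ components and, for each component, the signed tree of a 12-stage tower. Let $Z_{12}$ be the 4-ball with these towers attached along $L$. Let $Z_6\subset Z_{12}$ be the union of the ball and the first six stages.

Let $X_L$ be the 4-ball with ordinary 2-handles attached along $L$. It is simply connected, with $H_2(X_L)\cong\mathbb Z^n$, and its intersection form is the linking matrix $\Lambda$ of $L$. If $\det\Lambda=\pm1$, then $\partial X_L$ is a homology sphere, so $X_L$ is a block of rank $n$. (The empty matrix has determinant 1.)

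**Lemma 3.** *There are topologically embedded copies $X^-$ and $X^+$ of $X_L$ with*
$$X^-\subset Z_6\subset X^+\subset Z_{12}.$$

*Proof.* The manifold $Z_6$ is the ball with 6-stage towers attached along $L$. Let $X^-$ be the union of the ball and the 2-handles that (F2) provides in these towers. This is a copy of $X_L$.

Likewise, $Z_{12}$ is $Z_6$ with 6-stage towers attached along its tips. Let $X^+$ be the union of $Z_6$ and the 2-handles that (F2) provides in those towers. This is a copy of $X_L$ by (T). ∎

The pattern gives an explicit Kirby diagram of $Z_{12}$, consisting of 1- and 2-handles, with $Z_6$ as a subdiagram. Such a diagram is converted into a triangulation by attaching PL handles one at a time, subdividing to make each attaching map simplicial (compare [B+, Lemma 8.2]). Fix an algorithm that does this. Its output $K(P)$ is a triangulation of $Z_{12}$ in which $Z_6$ is a subcomplex.

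**Definition.** A **certificate** $C$ consists of:

1. a pattern $P$ with $\det\Lambda=\pm1$;
2. a finite simplicial complex $N$ and, for each vertex, a sequence of stellar moves from its link to a 3-simplex or to the boundary of a 4-simplex;
3. a subcomplex $K\subset N$ and a sequence of stellar moves from $K(P)$ to $K$.

Item 2 witnesses that $N$ is a compact PL 4-manifold. Item 3 identifies $Z_{12}$ with $K$, so we regard $Z_6\subset Z_{12}$ as subsets of $N$.

**The rule.** *Choose any flat block $X\subset\operatorname{int}Z_6$ of rank $n$, and put $M(C)=N[X]$.*

We also allow a finite list of certificates, which specifies the disjoint union of the corresponding manifolds. It therefore suffices to prove (c) for connected manifolds.

## 5. Proof of the Theorem

### (a) Validity is decidable

Check that the string encodes data of the stated kind. Compute $\det\Lambda$ and $K(P)$. Replay the listed stellar moves, checking that each is legal and that each sequence ends at the required complex. All these checks are finite.

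### (b) Every certificate specifies exactly one manifold

Take $X^-$ and $X^+$ from Lemma 3. They are blocks of rank $n$. Shrinking $X^-$ gives a flat block of rank $n$ in $\operatorname{int}Z_6$, so the rule can be carried out.

Let $X_1$ and $X_2$ be two choices. Their union is a compact subset of $\operatorname{int}Z_6\subset\operatorname{int}X^+$. Shrink $X^+$ to a flat block $Y$ containing both in its interior. By Lemma 1,
$$N[X_1]\cong N[Y]\cong N[X_2].$$

### (c) Every manifold has a certificate

Let $M$ be compact and connected. Write $M\cong N[Y]$ as in Proposition 2, and let $n$ be the rank of $Y$. We will find a suitable $Z_{12}$ inside the smooth manifold $\operatorname{int}Y$.

*Finding the towers.* Orient $Y$ and choose a basis $e_1,\dots,e_n$ of $H_2(Y)$. The matrix $G=(e_i\cdot e_j)$ is unimodular because $\partial Y$ is a homology sphere. Hence there is a dual basis $x_1,\dots,x_n$, with $x_i\cdot e_j=\delta_{ij}$. Each $x_i\cdot x_i$ is even.

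Choose a smooth 4-ball $D\subset\operatorname{int}Y$ and put $U=\operatorname{int}Y-\operatorname{int}D$. Then $U$ is simply connected and
$$\pi_2(U)\cong H_2(U)\cong H_2(Y).$$
Choose an oriented link $L=L_1\cup\dots\cup L_n$ in $\partial D$ with $\operatorname{lk}(L_i,L_j)=e_i\cdot e_j$ for $i\ne j$. Each $L_i$ bounds a singular disc $c_i$ in $D$, and $-L_i$ bounds a singular disc $d_i$ in $U$. After changing $d_i$ by an element of $\pi_2(U)$, we may assume that the sphere $c_i+d_i$ represents $e_i$. For $i\neq j$ we get
$$d_i\cdot d_j=e_i\cdot e_j-c_i\cdot c_j=e_i\cdot e_j-\operatorname{lk}(L_i,L_j)=0 .$$
Representing $x_i$ in $U$, we also get $x_i\cdot d_j=x_i\cdot e_j=\delta_{ij}$.

So (C) provides disjoint 12-stage towers in $U$ attached along $L$. Give $L$ the framing determined by these towers. The union of $D$ and the towers is then a smooth copy of $Z_{12}$ in $\operatorname{int}Y$, for some pattern $P$.

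*The determinant.* The discs $c_i$ and the first-stage cores form $n$ singular spheres in $Z_{12}$. They represent $e_1,\dots,e_n$ in $Y$, so their intersection matrix is $G$. By (T), $Z_{12}$ also embeds in $X_L$. Computing the same intersection numbers there gives
$$G=R^{\mathsf T}\Lambda R$$
for an integer $n\times n$ matrix $R$. Since $\det G=\pm1$, we have $\det\Lambda=\pm1$.

*The certificate.* Round the corners of $Z_{12}$, and triangulate $N$ so that it is a subcomplex $K$. Then $K$ is PL homeomorphic to $K(P)$, and the vertex links of $N$ are PL 3-spheres or 3-balls. The required stellar moves therefore exist, and we obtain a certificate $C$.

Any block $X$ allowed by the rule has rank $n$ and lies in $K\subset\operatorname{int}Y$. By Lemma 1,
$$M(C)=N[X]\cong N[Y]\cong M. \qquad ∎$$
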